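\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage[toc,page]{appendix}

\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width 0.13ex\vrule height 0.13ex depth 0pt width 0.8ex}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\spt}{\mathrm{spt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\cB}{\overline{B}}

\title{A Short Proof of the Limiting Theorem\\ for Quasiminimizing Sequences}
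\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Labourie's theorem on weak limits of quasiminimizing sequences with a sliding boundary. The deformations are given by explicit formulas, and rectifiability is obtained without the theorems of Besicovitch--Federer, Preiss or Allard. The proof also gives more than the original statement: the boundary can be any Lipschitz neighborhood retract, the energy need not come from a continuous integrand, and the bound $\kappa+h$ on the multiplicity of the limit improves to $\kappa$.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Background}
To solve a Plateau problem by the direct method, one needs to know that minimality survives a passage to the limit. A natural setting for this question is the class of \emph{quasiminimal sets}, whose area cannot be divided by more than a fixed factor under a local Lipschitz deformation. They go back to Almgren \cite{Almgren} and to David and Semmes \cite{DS}. David proved that this class is closed under local Hausdorff limits, first without boundary \cite{Limits} and then with a boundary along which the sets may slide \cite[Theorem 10.8]{Sliding}; see also Fang \cite{FangConvergence}.

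A minimizing sequence need not consist of quasiminimal sets, and its Hausdorff limit can be far too large. De Lellis, De Philippis, De Rosa, Ghiraldin and Maggi \cite{DGM,DDG1,DDG2} take instead the weak limit of the area measures, away from the boundary. They obtain its rectifiability from Preiss's theorem or from an anisotropic version of Allard's theorem. Related compactness results, without the sliding condition, are in \cite{FK,DG}.

Labourie \cite[Theorem 3.3]{La} brought the two points of view together. His theorem treats weak limits, allows a sliding boundary, and only asks the sequence to be quasiminimal up to an error which tends to zero. It is the compactness statement behind the existence theorem of David and Labourie \cite{DL}, and we know of no other proof in this generality. That proof has four long parts:
\begin{enumerate}
\item Ahlfors-regularity, by iterating Federer--Fleming projections in complexes adapted to the boundary;
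\item rectifiability, by an integral-geometric estimate for these projections and the Besicovitch--Federer theorem;
\item the transfer of a competitor from the limit to the sequence, by covering arguments in its source and in its image;
\item lower semicontinuity, after two successive cleanings of the sets.
\end{enumerate}
We replace each of them by a direct argument.

\subsection{Main Results}
\textbf{Notation.} We work in an open set $X\subset\R^n$, with an integer $1\le d\le n$. Balls $B=B(x,r)$ are open, $hB=B(x,hr)$ and $I=[0,1]$. We write $A\subset\subset U$ when $A$ lies in a compact subset of $U$. For $s\in\mathopen]0,\infty]$, the ball $B(x,r)\subset X$ has \emph{scale $\le s$} if
\[
r\le\min\left\{\tfrac{s}{1+s}\dist(x,X^c),\,s\right\}.
\]
For a vector or a real number $z$ and for $t\ge0$, the \emph{truncation} $[z]_t$ is the point of $\cB(0,t)$ nearest to $z$. Thus $[z]_t=z$ if $\abs z\le t$, and
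\begin{equation}\label{trunc}
\abs{[z]_t}=\min\{\abs z,t\},\qquad \abs{[z]_t-[z']_{t'}}\le\abs{z-z'}+\abs{t-t'}.
\end{equation}
The remaining terms, and the constants $L$ and $\Lambda$, are defined in Subsection \ref{sub_def}. The positive constants $C$ and $c$ depend only on $n,\kappa,L,\Lambda$ and may change at each occurrence.

\begin{thm}[Limiting theorem]\label{thm_limit}
Let $\Gamma$ be a Lipschitz neighborhood retract in $X$ with constant $L$, and let $\II$ be an admissible energy. Let $\kappa\ge1$, $0\le h\le 1/(12L)$ and $s\in\mathopen]0,\infty]$. Suppose that the sets $E_i$ are closed and $\HH^d$ locally finite in $X$, and that
\begin{enumerate}[label=(\roman*)]
\item $\II\mres E_i$ converges weakly in $X$ to a Radon measure $\mu$;
\item to each ball $B$ of scale $\le s$ corresponds a sequence $\varepsilon_i\to0$ such that every global sliding deformation $f$ in $B$ satisfies
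\begin{equation}\label{hyp}
\II(E_i\cap W_f)\le\kappa\,\II(f(E_i\cap W_f))+h\,\II(E_i\cap hB)+\varepsilon_i.
\end{equation}
\end{enumerate}
Then $E=\spt(\mu)$ is $\HH^d$ rectifiable,
\[
\II\mres E\le\mu\le\kappa\,\II\mres E,
\]
and $E$ is $(\kappa,\kappa h,s)$-quasiminimal with respect to $\II$.
\end{thm}

This contains \cite[Theorem 3.3]{La}. There, $\Gamma$ is a Whitney subset, that is, a Lipschitz neighborhood retract with two further properties, and $\II$ is an admissible energy induced by a continuous integrand. The conclusions there are $\II\mres E\le\mu\le(\kappa+h)\II\mres E$, rectifiability, and $(\kappa,(\kappa+h)h,s)$-quasiminimality, all of which follow from ours. Three observations make the proof short.
\begin{enumerate}
\item \emph{A map into a $k$-dimensional set can be joined to the identity at a cost given by the $k$-th power of its Lipschitz constant} (Lemma \ref{lem_interp}). For $k=d-1$, this cost is integrable for a projection onto the $(d-1)$-skeleton of a grid, and for a radial projection onto a $(d-1)$-sphere. The first gives the lower density bound and the second gives the lower semicontinuity. A correction term preserves $\Gamma$, so the grid can ignore the boundary.
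\item \emph{Outside a rectifiable subset, $E$ can be pushed off a generic $(n-d)$-plane} (Lemma \ref{lem_push}). This follows from the lower density bound by a counting argument, and it takes the place of the Besicovitch--Federer theorem.
\item \emph{A neighborhood of $E$ should be crushed before the competitor is applied} (Lemma \ref{lem_tech}). The image then lies essentially in the image of $E$, and the multiplicity of the competitor plays no role. Sliding the crushed set slightly along itself gives the upper bound on $\mu$ at the same time.
\end{enumerate}

Several ingredients are borrowed. Retracting onto a skeleton and averaging over translations is due to Federer and Fleming \cite{FF}; compare \cite[4.2.6]{Federer}. Density bounds for weak limits are obtained by comparison in \cite{DGM,DDG1}. Deducing lower semicontinuity from rectifiability and ellipticity follows Fang \cite{FangReifenberg}. The translation in Lemma \ref{lem_push} is a standard device for unstable values. It appears in the work of G.~C.~David and Le Donne \cite{DLD}, who find rectifiable pieces from stable values by means of Bate's theorem \cite{Bate}, and who describe earlier uses of stable values by David--Semmes and Bonk--Kleiner. Crushing a neighborhood of the limit is the central idea of \cite{Limits,Sliding,La}. From \cite{La} we also take the idea of moving $E$ slightly to bound $\mu$ from above, the form of the correction term in \eqref{defT}, and the slowing down of a homotopy in Appendix \ref{app_global}. The only results used without proof are textbook facts, listed in Appendix \ref{app_classical}.

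\subsection{Main Definitions}\label{sub_def}
The definitions are those of \cite{La}.

\subsubsection{Sliding Deformations and Quasiminimal Sets}
Let $\Gamma$ be a relatively closed subset of $X$.
\begin{defi}[Sliding deformation]
Let $E$ be closed in $X$ and let $U\subset X$ be open. A Lipschitz map $f\colon E\to X$ is a \emph{sliding deformation of $E$ in $U$} if there are a continuous map $F\colon I\times E\to X$ and a compact set $K\subset E\cap U$ such that $F_0=\id$, $F_1=f$ and, for every $t\in I$,
\[
F_t(E\cap\Gamma)\subset\Gamma,\qquad F_t(E\cap U)\subset U,\qquad F_t=\id\ \text{ on }E\setminus K.
\]
We put $W_f=\{x\in E\mid f(x)\ne x\}$. When $E=X$, we call $f$ a \emph{global sliding deformation in $U$}.
\end{defi}

\begin{defi}[Quasiminimal set]
A set $E$, closed and $\HH^d$ locally finite in $X$, is \emph{$(\kappa,h,s)$-quasiminimal with respect to $\II$} if
\[
\II(W_f)\le\kappa\,\II(f(W_f))+h\,\II(E\cap hB)
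\]
whenever $f$ is a sliding deformation of $E$ in a ball $B$ of scale $\le s$. It is \emph{minimal} if this holds with $(\kappa,h,s)=(1,0,\infty)$.
\end{defi}

\subsubsection{The Boundary}
\begin{defi}
The closed set $\Gamma\subset X$ is a \emph{Lipschitz neighborhood retract} if some open set $O$, with $\Gamma\subset O\subset X$, admits a Lipschitz retraction onto $\Gamma$.
\end{defi}
We subtract the identity from this retraction and extend the result to $\R^n$. We get a constant $L\ge1$ and an $L$-Lipschitz map $v\colon\R^n\to\R^n$ such that
\begin{equation}\label{defv}
v=0\ \text{ on }\Gamma,\qquad z+v(z)\in\Gamma\ \text{ for }z\in O.
\end{equation}
In particular $\abs v\le L\,\dist(\cdot,\Gamma)$. If $\Gamma=\emptyset$, we take $O=\emptyset$ and $v=0$.

\subsubsection{The Area}
\begin{defi}[Admissible energy]\label{defi_energy}
A Borel regular measure $\II$ on $X$ is an \emph{admissible energy} if it has the following properties.
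\begin{enumerate}[label=(\roman*)]
\item $\Lambda^{-1}\HH^d\le\II\le\Lambda\HH^d$ for some $\Lambda\ge1$.
\item If $V$ is a $d$-plane through $x\in X$ and $f\colon V\to\R^n$ is a $C^1$ map which agrees to first order at $x$ with the inclusion, then
\[
\II(f(V\cap B(x,r)))\,/\,\II(V\cap B(x,r))\to1\quad\text{as }r\to0.
\]
\item For each $x\in X$ there is a function $\xi$, with $\xi(r)\to0$ as $r\to0$, such that
\[
\II(V\cap B(x,r))\le\II(S\cap B(x,r))+\xi(r)r^d
\]
for all small enough $r$, all $d$-planes $V$ through $x$ and all compact $\HH^d$ finite sets $S\subset\cB(x,r)$ which span $\Sigma=V\cap\partial B(x,r)$. Here $S$ \emph{spans} $\Sigma$ if no Lipschitz map $\psi\colon\cB(x,r)\to\cB(x,r)$ satisfies $\psi=\id$ on $\Sigma$ and $\psi(S)\subset\Sigma$.
\end{enumerate}
\end{defi}

\section{Projection onto a Skeleton}
\subsection{The Projection}
For $J\subset\{1,\dots,n\}$, let $\pi_J$ be the orthogonal projection onto the coordinate plane $\R^J\subset\R^n$. Given $\delta>0$, $k\ge0$ and $a\in\R^n$, let $Z_a^k$ be the set of points $x$ such that at least $k+1$ coordinates of $x-a$ belong to $\delta\Z$. It is the locally finite union of the planes
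\begin{equation}\label{planes}
\pi_J^{-1}(y),\qquad \abs J=k+1,\quad y\in\pi_J(a+\delta\Z^n).
\end{equation}
Probabilities refer to a uniform choice of $a\in[0,\delta]^n$.

\begin{lem}\label{lem_grid}
Let $0\le k<n$. For each $a$ there are a map $P_a$ from $\R^n\setminus Z_a^k$ to the $k$-skeleton $\Sigma_a$ of a cubical grid of side $\delta$, and a continuous function $\ell_a\ge1$ on $\R^n\setminus Z_a^k$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\abs{P_a-\id}\le\sqrt n\,\delta$, and $P_a$ is $\ell_a(x)$-Lipschitz near each $x\notin Z_a^k$.
\item If $\nu$ is a finite Borel measure, then $\int_{\R^n\setminus Z_a^k}\ell_a^k\,\mathrm d\nu\le C\nu(\R^n)$ with probability at least $3/4$.
\item A given set $F$ meets $Z_a^k$ with outer probability at most $C\delta^{-k-1}\HH^{k+1}(F)$.
\end{enumerate}
\end{lem}
\begin{proof}
By scaling, we take $\delta=1$. Let $\lambda(x)\in[0,\frac12]$ be the $(k+1)$-th smallest of the numbers $\dist(x_j,\Z)$. The function $\lambda$ is $1$-Lipschitz and vanishes exactly on $Z_0^k$. For $p\in\Z^n$ and $x\in p+[-\frac12,\frac12]^n$ with $\lambda(x)>0$, define
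\[
P(x)_j=p_j+\frac{[x_j-p_j]_{\lambda(x)}}{2\lambda(x)},\qquad j=1,\dots,n.
\]
If $\abs{x_j-p_j}=\frac12$, then $P(x)_j=x_j$, so the definitions agree on adjacent cubes. The point $P(x)$ lies in the same cube as $x$. At least $n-k$ indices satisfy $\abs{x_j-p_j}\ge\lambda(x)$, and for these $P(x)_j\in\frac12+\Z$. Hence $P(x)$ is in the $k$-skeleton of the grid formed by the cubes. By \eqref{trunc}, two points of one cube satisfy
\[
\abs{P(x)_j-P(x')_j}\le\frac{3\abs{x-x'}}{2\lambda(x)},
\]
so $P$ is $3\sqrt n/\lambda(x)$-Lipschitz near $x$. This gives (i) with $P_a(x)=a+P(x-a)$ and $\ell_a(x)=3\sqrt n/\lambda(x-a)$.

For fixed $x$, the event $\lambda(x-a)\le t$ has probability at most $\binom n{k+1}(2t)^{k+1}$. The mean of $\ell_a(x)^k$ is therefore at most $C$, and (ii) follows from Fubini's theorem and Markov's inequality. Finally, if $F$ meets $Z_a^k$, then $\pi_J(a)\in\pi_J(F+\Z^n)$ for some $J$ with $\abs J=k+1$. For each $J$, this has probability at most $\LL^{k+1}(\pi_J(F))\le C\HH^{k+1}(F)$.
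\end{proof}

\subsection{Estimates}
Consider a map $\Phi$ with values in $\R^n$, a function $\chi$ with values in $[0,1]$, and an $L$-Lipschitz map $w\colon\R^n\to\R^n$. We define $T=T[\Phi,\chi,w]$ by
\begin{equation}\label{defT}
T(x)=y+w(y)-(1-\chi(x))\,w(x),\qquad y=x+\chi(x)(\Phi(x)-x).
\end{equation}
We have $T=\id$ where $\chi=0$, and $T=(\id+w)\circ\Phi$ where $\chi=1$. The terms in $w$ will serve to preserve the boundary.

\begin{lem}\label{lem_interp}
Let $\Sigma\subset\R^n$ be a round $k$-sphere or the $k$-skeleton of a cubical grid. Let $A\subset\R^n$ be a Borel set and let $\ell\ge1$ be continuous on $A$. Assume that $\Phi\colon A\to\Sigma$ is $\ell(x)$-Lipschitz near each $x\in A$ and that $\chi$ is $\eta^{-1}$-Lipschitz. Then
\[
\HH^d(T(A))\le C\int_A\Bigl(1+\frac{\abs{\Phi-\id}+\abs w}{\eta}\Bigr)\ell^k\,\mathrm d\HH^d.
\]
\end{lem}
\begin{proof}
Put $b=\eta+\abs{\Phi-\id}+\abs w$. Formula \eqref{defT} gives, for $x,x'\in A$,
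\[
\abs{T(x)-T(x')}\le3L\bigl(\abs{x-x'}+\abs{\Phi(x)-\Phi(x')}+b(x)\abs{\chi(x)-\chi(x')}\bigr).
\]
Since $\ell$ and $b$ are continuous and positive, $A$ is a countable disjoint union of Borel sets on each of which, for some constants $\ell_0\ge1$ and $b_0$, the map $\Phi$ is $\ell_0$-Lipschitz, $\ell\ge\ell_0/2$ and $b_0/2\le b\le b_0$. We may assume that $A$ is one of them.

Let $D\subset A$ have small diameter $t>0$. The set $\Phi(D)\subset\Sigma$ has diameter at most $\ell_0t$, so it is covered by $C\ell_0^k$ sets of diameter at most $t$. The set $\chi(D)$ is covered by at most $2b_0/\eta$ intervals of length $t/b_0$. Taking preimages, we split $D$ into at most $C\ell_0^kb_0/\eta$ sets whose images under $T$ have diameter at most $9Lt$. We apply this to each member of a fine cover of $A$ and obtain $\HH^d(T(A))\le C\ell_0^k(b_0/\eta)\HH^d(A)$.
\end{proof}

\section{Properties of the Limit}
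In this section we assume the hypotheses of Theorem \ref{thm_limit}, and we write $\mu_i=\II\mres E_i$ and $E=\spt(\mu)$. When $d=n$, the measure $\II$ is Radon and $\mu_i\le\II$, so
\begin{equation}\label{top_dim}
\mu\le\II\mres E\qquad\text{if }d=n.
\end{equation}

\subsection{Lower Density and Rectifiability}
We say that $r>0$ is \emph{small at} $x_0\in X$ if $B(x_0,12Lr)$ has scale $\le s$ and is contained in $O$ or in $X\setminus\Gamma$. For every compact subset of $X$, some radius is small at all of its points. Once $x_0$ is fixed, we write
\[
B_r=B(x_0,r),\qquad m(r)=\mu(\cB_r).
\]
A small radius at which $m$ is differentiable is called \emph{regular}. Almost every small radius is regular.

Given a small radius $r$ and numbers $0<\eta\le r$, $0<\rho\le3r$, we set
\begin{equation}\label{data}
\begin{gathered}
A=\cB_{r+\eta}\setminus B_r,\qquad \chi(x)=\min\{1,\eta^{-1}(r+\eta-\abs{x-x_0})_+\},\\
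w=0\ \text{ if }B_{12Lr}\cap\Gamma=\emptyset,\qquad w=[v]_{L\rho}\ \text{ otherwise}.
\end{gathered}
\end{equation}
If $r$ is regular, then $\mu(B_r)=m(r)$ and $\mu(A)/\eta\to m'(r)$ as $\eta\to0$.

\begin{lem}[Comparison]\label{lem_comp}
Let $(\varepsilon_i)$ be the sequence corresponding to the ball $B_{12Lr}$. For every $i$ and every Lipschitz map $\Phi\colon\cB_{r+\eta}\to\R^n$ with $\abs{\Phi-\id}\le\rho$, the map $T=T[\Phi,\chi,w]$ satisfies
\[
\mu_i(B_r)\le C\HH^d(\Phi(E_i\cap B_r))+C\HH^d(T(E_i\cap A))+2\varepsilon_i.
\]
\end{lem}
\begin{proof}
Let $B=B_{12Lr}$ and $F_t=T[\Phi,t\chi,w]$, extended by the identity outside $\cB_{r+\eta}$. Then $F_0=\id$, the map $F_1=T$ is Lipschitz, and $\abs{F_t-\id}\le\rho+2L\rho\le9Lr$. It follows that $F_t(B)\subset B$. Suppose that $x\in\Gamma\cap\cB_{r+\eta}$. Then $B\subset O$ and $w(x)=0$. The point $y=x+t\chi(x)(\Phi(x)-x)$ lies in $B$ and $\abs{v(y)}\le L\abs{y-x}\le L\rho$, so $F_t(x)=y+v(y)\in\Gamma$. Thus $T$ is a global sliding deformation in $B$.

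The set $E_i\cap B_r\setminus W_T$ is equal to its image under $T$. Adding its measure to both sides of \eqref{hyp}, we find
\[
\mu_i(B_r)\le(\kappa+1)\,\II(T(E_i\cap\cB_{r+\eta}))+h\mu_i(hB)+\varepsilon_i.
\]
To conclude, note that $hB\subset B_r$, $h\le\frac12$, and $T=(\id+w)\circ\Phi$ on $B_r$.
\end{proof}

\begin{lem}\label{lem_ode}
If $r$ is regular and $0<\delta\le r/\sqrt n$, then
\begin{equation}\label{ode}
m(r)\le C\delta\,m'(r)+Cr^n\delta^{d-n}.
\end{equation}
There is $c_0=c_0(n,\Lambda)>0$ such that the last term can be omitted when $m(r)\le c_0\delta^d$.
\end{lem}
\begin{proof}
For the first claim we take $k=d$; by \eqref{top_dim} we may assume $d<n$ here. For the second we take $k=d-1$. Let $\eta$ be small, then $i$ large, and let $F=E_i\cap\cB_{r+\eta}$. In the first case $\HH^{k+1}(F)=0$, and in the second $\HH^{k+1}(F)\le2\Lambda c_0\delta^d$. If $c_0$ is small enough, Lemma \ref{lem_grid} provides in both cases a point $a$, depending on $i$, such that
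\[
F\cap Z_a^k=\emptyset,\qquad\int_{E_i\cap A}\ell_a^k\,\mathrm d\HH^d\le C\mu_i(A).
\]
The map $P_a$ is Lipschitz on the compact set $F$. We extend it from $F$ to a Lipschitz map $\Phi$ with $\abs{\Phi-\id}\le\rho=\sqrt n\,\delta$. Lemmas \ref{lem_comp} and \ref{lem_interp} give
\[
\mu_i(B_r)\le C\HH^d(\Sigma_a\cap B_{2r})+C(1+\delta/\eta)\mu_i(A)+2\varepsilon_i.
\]
The first term on the right is at most $Cr^n\delta^{d-n}$ if $k=d$, and is zero if $k=d-1$. Let $i\to\infty$ and then $\eta\to0$.
\end{proof}

\begin{prop}[Lower density]\label{prop_density}
If $x_0\in E$ and $r$ is small at $x_0$, then $\mu(B_r)\ge cr^d$. Consequently $\HH^d\mres E\le C\mu$.
\end{prop}
\begin{proof}
The function $m$ is positive because $x_0\in E$. Suppose that $r_0$ is small and that $m(r_0)\le c_0(r_0/(2\sqrt n))^d$. For every regular $r\in\mathopen]r_0/2,r_0\mathclose[$, the second part of Lemma \ref{lem_ode} applies with $\delta=(m(r)/c_0)^{1/d}$ and gives $(m^{1/d})'(r)\ge c$. As $m$ is nondecreasing, $m(r_0)^{1/d}\ge cr_0/2$. Hence $m(r_0)\ge cr_0^d$ in every case. The bound for open balls follows by exhaustion, and the last claim follows from \ref{A_density}.
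\end{proof}

The next lemma uses nothing about $E$ beyond Proposition \ref{prop_density}.

\begin{lem}\label{lem_push}
Let $\abs J=d$ and $\pi=\pi_J$. There are an $\HH^d$ rectifiable Borel set $R_J\subset E$ and an $\LL^d$ null set $N_J\subset\R^J$ with the following property. If $x\in E\setminus R_J$ and $y=\pi(x)\notin N_J$, then $x$ is isolated in $E\cap\pi^{-1}(y)$. Moreover, there are arbitrarily small radii $\tau$ for which some Lipschitz map $\sigma\colon\R^n\to\R^n$ satisfies
\[
\sigma=\id\ \text{ outside }B(x,\tau),\qquad\abs{\sigma-\id}\le\tau,\qquad y\notin\pi\circ\sigma(E\cap B(x,\tau)).
\]
\end{lem}
\begin{proof}
We denote by $D(y,t)$ the open balls of $\R^J$.

\emph{Step 1. The set $R_J$.} For an integer $j\ge1$, let $R^j$ be the set of points $x\in E$ such that
\begin{enumerate}[label=(\alph*)]
\item no other point of $E\cap B(x,2/j)$ has projection $\pi(x)$;
\item $D(\pi(x),t)\subset\pi(E\cap B(x,jt))$ for all $0<t\le j^{-2}$.
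\end{enumerate}
Let $x,x'\in R^j$ with $\abs{x-x'}<j^{-2}$, and let $\abs{\pi(x)-\pi(x')}<t\le j^{-2}$. By (b), some $x''\in E\cap B(x,jt)$ has projection $\pi(x')$. Since $\abs{x''-x'}<2/j$, property (a) at $x'$ forces $x''=x'$. Therefore
\[
\abs{x-x'}\le j\abs{\pi(x)-\pi(x')}.
\]
It follows that $\bigcup_jR^j$ is covered by countably many Lipschitz graphs over $\R^J$. We let $R_J$ be the intersection of $E$ with the union of these graphs.

\emph{Step 2. The set $N_J$.} Cover $X$ by countably many open sets $U\subset\subset X$. Let $N_J$ be the set of points $y$ such that, for one of them,
\[
\limsup_{t\to0}\,t^{-d}\mu\bigl(U\cap\pi^{-1}(D(y,t))\bigr)=\infty.
\]
This set is null by \ref{A_diff}, applied to the images of the measures $\mu\mres U$ under $\pi$.

Let $x$ and $y$ be as in the statement. Choose a closed ball $B^*$ centered at $x$ and contained in one of the sets $U$, and put
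\[
Y_t=\{z\in E\cap B^*\mid\abs{\pi(z)-y}\le t\}.
\]
For small $t$ and $z\in Y_t$, the ball $B(z,t)$ lies in $U\cap\pi^{-1}(D(y,2t))$ and has $\mu$-measure at least $ct^d$. So there is an integer $N$ such that, for all small $t$, a subset of $Y_t$ with mutual distances $\ge2t$ has at most $N$ points. In particular $E\cap B^*\cap\pi^{-1}(y)$ is finite.

\emph{Step 3. The map $\sigma$.} For large $j$, the point $x$ satisfies (a), so it violates (b). Thus there are $t\le j^{-2}$ and
\[
y'\in D(y,t)\setminus\pi(E\cap B(x,jt)).
\]
We take $j>2N+2$, so large that Step 2 applies to $t$ and $B(x,1/j)\subset B^*$. One of the $N+1$ spheres with center $x$ and radii $2t,4t,\dots,(2N+2)t$ misses $Y_t$. Let $\tau$ be its radius; we have $t<\tau<jt\le1/j$. The set $Y_t\cap B(x,\tau)$ is compact, so there is a Lipschitz function $\beta\colon\R^n\to[0,1]$ which equals $1$ on it and vanishes outside $B(x,\tau)$. Set
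\[
\sigma(z)=z+\beta(z)(y-y').
\]
Let $z\in E\cap B(x,\tau)$. If $z\in Y_t$, then $\pi(\sigma(z))-y=\pi(z)-y'\ne0$. Otherwise $\abs{\pi(z)-y}>t>\abs{y-y'}$, and again $\pi(\sigma(z))\ne y$.
\end{proof}

\begin{prop}[Rectifiability]\label{prop_rect}
The set $E$ is $\HH^d$ rectifiable and $\mu\le C\HH^d\mres E$.
\end{prop}
\begin{proof}
Let $R=\bigcup_{\abs J=d}R_J$ and fix $x_0\in E$.

\emph{Step 1. There is $c_1=c_1(n)>0$ such that, if $r$ is regular, $0<\delta\le r/\sqrt n$ and $\HH^d(R\cap B_r)\le c_1\delta^d$, then}
\begin{equation}\label{ode2}
m(r)\le C\delta\,m'(r).
\end{equation}
Since $\HH^d(E\cap A)\le C\mu(A)$, we have $\HH^d(E\cap A)\le c_1\delta^d$ for small $\eta$. We use Lemma \ref{lem_grid} with $k=d-1$ and write $Z=Z_a^{d-1}$. If $c_1$ is small, then with probability at least $1/2$,
\[
Z\cap\bigl((R\cap B_r)\cup(E\cap A)\bigr)=\emptyset,\qquad\int_{A\setminus Z}\ell_a^{d-1}\,\mathrm d\mu\le C\mu(A).
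\]
Almost surely, $\pi_J(a+\delta\Z^n)$ misses $N_J$ for every $J$. Almost surely too, no point of $E$ lies on two of the planes \eqref{planes} which form $Z$: such a point would belong to $Z_a^d$, and $\HH^{d+1}(E)=0$. We fix $a$ with all these properties.

Let $K=E\cap\cB_{r+\eta}$. Each point $x\in K\cap Z$ lies in $B_r\setminus R$ and on exactly one plane of $Z$, and Lemma \ref{lem_push} applies to it with this plane. Hence $K\cap Z$ is compact and discrete, so it is finite. At each of its points we take the map given by the lemma, with radii $\tau_x\le\delta$ so small that the balls $B(x,2\tau_x)$ are disjoint, lie in $B_r$, and meet only one plane each. The composition $\sigma$ of these maps satisfies
\[
\sigma(K)\cap Z=\emptyset,\qquad\abs{\sigma-\id}\le\delta,\qquad\sigma=\id\ \text{ on }A.
\]

Let $K'$ be a compact neighborhood of $K$ in $\cB_{r+\eta}$ with $\sigma(K')\cap Z=\emptyset$. We extend $P_a\circ\sigma$ from $K'$ to a Lipschitz map $\Phi$ with $\abs{\Phi-\id}\le\rho=2\sqrt n\,\delta$, and we apply Lemma \ref{lem_comp}. The maps $\Phi$ and $T$ do not depend on $i$, and $\mu_i(\cB_{r+\eta}\setminus K')\to0$. So the part of $E_i$ outside $K'$ contributes $o(1)$ as $i\to\infty$. The set $\Phi(K')\subset\Sigma_a$ is $\HH^d$ null, and $\Phi=P_a$ on $A\cap K'$. By Lemma \ref{lem_interp},
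\[
\mu_i(B_r)\le C(1+\delta/\eta)\int_{A\cap K'}\ell_a^{d-1}\,\mathrm d\mu_i+o(1).
\]
The compact set $A\cap K'$ misses $Z$, so $\ell_a$ is continuous on it. In the limit we get $m(r)\le C(1+\delta/\eta)\mu(A)$, and \eqref{ode2} follows as $\eta\to0$.

\emph{Step 2. We show that $\mu\le C\HH^d\mres R$.} There are arbitrarily small regular radii with $rm'(r)\le(d+1)m(r)$. Otherwise, integrating the derivative of the nondecreasing function $\log m$ would give $m(r)=O(r^{d+1})$, contrary to Proposition \ref{prop_density}. For such a radius, take $\delta=cr\le r/\sqrt n$ with $c$ so small that the terms $C\delta m'(r)$ in \eqref{ode} and \eqref{ode2} are at most $m(r)/2$. Then \eqref{ode} gives $m(r)\le Cr^d$. Inequality \eqref{ode2} is false, so $\HH^d(R\cap B_r)>c_1\delta^d$. Hence, at every $x_0\in E$,
\[
\liminf_{r\to0}\frac{\mu(\cB_r)}{\HH^d(R\cap\cB_r)}\le C.
\]
By \ref{A_diff}, $\mu\le C\HH^d\mres R$. Finally $\HH^d(E\setminus R)\le C\mu(E\setminus R)=0$.
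\end{proof}

\subsection{Quasiminimality and Multiplicity}
\subsubsection{Technical Lemma}
We now pass to the limit in \eqref{hyp}. The set $W$ below may be larger than $W_f$, so the statement is informative even for $f=\id$.

\begin{lem}\label{lem_tech}
Let $f$ be a sliding deformation of $E$ in a ball $B$ of scale $\le s$, and let $W$ be a Borel set with $W_f\subset W\subset\subset E\cap B$. Then
\[
\mu(W)\le\kappa\,\II(f(W))+h\,\mu(hB).
\]
\end{lem}
\begin{proof}
The hypotheses still hold for a slightly smaller concentric ball. So we may assume that $B\subset\subset X$, and it is enough to prove the inequality with $\mu(h\cB)$ in place of $\mu(hB)$. Fix a ball $B'\subset\subset B$ for which the hypotheses hold too. Extend $f$ to $\R^n$ so that $u=f-\id$ is Lipschitz and has compact support in $B'$. Let $\varepsilon>0$. Constants denoted by $C_f$ may depend on $f$, but not on $\varepsilon$ or on the choices below.

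\emph{Step 1. We build a map $g$ by crushing, sliding and then applying $f$.} By Proposition \ref{prop_rect} and \ref{A_rect}, there are finitely many disjoint compact sets $K_j\subset W$, whose union $K$ satisfies $\mu(W\setminus K)\le\varepsilon$, such that each $K_j$
\begin{itemize}
\item lies in the graph $M_j$ of a $1$-Lipschitz map $\varphi_j\colon V_j\to V_j^\perp$, where $V_j$ is a linear $d$-plane;
\item is contained in $\Gamma$ or disjoint from $\Gamma$;
\item is contained in $W_f$ or disjoint from $W_f$.
\end{itemize}
Choose $\eta>0$ small enough for Lemma \ref{lem_global}, and smaller than $\dist(K_j,\Gamma)$ whenever $K_j$ misses $\Gamma$. Then choose $\tau>0$ so small that the sets $K_j$ are more than $2\tau$ apart, that $\abs u\ge2\tau$ on $K\cap W_f$, and that the compact set
\[
Y=\{\abs u\ge\tau\}\cup\{\dist(\cdot,K)\le\tau\}
\]
satisfies $Y\subset B'$ and $\mu(Y\setminus K)\le2\varepsilon$. The last condition can be met because $E\cap\{u\ne0\}\subset W$. We also ask that $(1+\mathrm{Lip}\,f)\tau\le\eta/2$.

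Let $\pi_j$ be the orthogonal projection onto $V_j$, let $e_j\in V_j$ with $0<\abs{e_j}<\tau/2$, and define $q_j\colon\R^n\to M_j$ by
\[
q_j(x)=(\id+\varphi_j)(\pi_j(x)+e_j).
\]
On $K_j$ we have $0<\abs{q_j-\id}<\tau$. The compact set $K_j'=K_j\cap q_j^{-1}(K_j)$ projects onto $\pi_j(K_j)\cap(\pi_j(K_j)-e_j)$. Translations are continuous in $L^1(V_j)$ and $\mu\le C\HH^d$, so we can take the vectors $e_j$ small enough that $\sum_j\mu(K_j\setminus K_j')\le\varepsilon$. Now set
\[
q=\id+\sum_j[q_j-\id]_{(\tau-\dist(\cdot,K_j))_+},\qquad f_\tau=f-[u]_{(2\tau-\abs u)_+},\qquad g=f_\tau\circ q.
\]
The terms of the sum have disjoint supports and are $4$-Lipschitz by \eqref{trunc}. Hence $q$ is $5$-Lipschitz, $\abs{q-\id}\le\tau$, and $q=q_j$ near $K_j$. The map $f_\tau$ is $C_f$-Lipschitz and $\abs{f_\tau-f}\le\tau$. It equals the identity where $\abs u\le\tau$, and it equals $f$ on $K$. It follows that $g$ is $C_f$-Lipschitz, $\abs{g-f}\le\eta/2$, and $g=\id$ outside $Y$.

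By Lemma \ref{lem_global}, there is a global sliding deformation $G$ in $B$ which coincides, on an open set $\Omega\supset E$, with
\[
\widehat g=g+[v\circ g]_\omega,\qquad\omega=L\min\{\abs{g-\id},(\eta-\dist(\cdot,\Gamma))_+\}.
\]
The map $\widehat g$ is also $C_f$-Lipschitz and equal to the identity outside $Y$.

\emph{Step 2. We find an open set $U\supset\bigcup_jK_j'$ such that}
\begin{equation}\label{crush}
U\subset W_G,\qquad\II(G(U))\le\II(f(W))+C_f\varepsilon.
\end{equation}
Let $x\in K_j'$, so that $q_j(x)\in K_j$ and $g(x)=f(q_j(x))$. We have $g(x)\ne x$, because $0<\abs{q_j(x)-x}<\tau$ while $\abs{u(q_j(x))}$ is either zero or at least $2\tau$. If $K_j$ misses $\Gamma$, then $\omega=0$ near $x$, and $G=f_\tau\circ q_j$ near $x$. If $K_j\subset\Gamma$, then $f(K_j)\subset\Gamma$ and $\abs{v(g(x))}=0<\omega(x)$, so $G=(\id+v)\circ f_\tau\circ q_j$ near $x$.

In both cases, on a small open neighborhood $U_j$ of $K_j'$, the map $G$ has no fixed point and is of the form $\gamma_j\circ q_j$, where $\gamma_j$ is $C_f$-Lipschitz and $\gamma_j=f$ on $K_j$. The set $q_j(U_j)$ lies in a small neighborhood of $K_j$ in $M_j$. Shrinking the sets $U_j$, we get
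\[
\sum_j\HH^d(q_j(U_j)\setminus K_j)\le\varepsilon.
\]
For $U=\bigcup_jU_j$ this gives $\HH^d(G(U)\setminus f(K))\le C_f\varepsilon$, and \eqref{crush} follows.

\emph{Step 3. We pass to the limit.} The set $W_G$ is covered by $U$, $\Omega\cap Y\setminus U$ and $\cB\setminus\Omega$. So \eqref{hyp} gives
\[
\mu_i(U)\le\kappa\,\II(G(U))+C_f\,\mu_i(Y\setminus U)+C(\mathrm{Lip}\,G)^d\mu_i(\cB\setminus\Omega)+h\mu_i(hB)+\varepsilon_i.
\]
The compact set $\cB\setminus\Omega$ misses $E$, so its $\mu_i$-measure tends to zero. The set $Y\setminus U$ is compact, $\mu(Y\setminus U)\le3\varepsilon$ and $\mu(W\setminus U)\le2\varepsilon$. Letting $i\to\infty$, we obtain
\[
\mu(W)\le\kappa\,\II(f(W))+h\mu(h\cB)+C_f\varepsilon,
\]
where $\varepsilon$ is arbitrary.
\end{proof}

\subsubsection{Proof of the Limiting Theorem}
\begin{proof}
By Propositions \ref{prop_density} and \ref{prop_rect}, the set $E$ is $\HH^d$ locally finite and rectifiable, and $\mu$ is comparable to $\HH^d\mres E$. By \ref{A_rect} and \ref{A_density}, almost every $x_0\in E$ lies on a $d$-dimensional $C^1$ submanifold $M$ in such a way that, as $r\to0$,
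\begin{equation}\label{flat0}
\mu(B_r\setminus M)=o(r^d),\qquad\text{and}\qquad\mu(B_r\setminus\Gamma)=o(r^d)\ \text{ if }x_0\in\Gamma.
\end{equation}
We fix such a point, take it as the origin, and let $V$ be the tangent plane of $M$ there. For fixed $0<\alpha<1$, the first part of \eqref{flat0} and the bound $\mu\le C\HH^d$ imply
\begin{equation}\label{flat}
\begin{gathered}
\mu(\{z\in\cB_{3r}\mid\dist(z,V)\ge\alpha r\})=o(r^d),\\
\mu(\cB_{(1+\alpha)r}\setminus B_{(1-\alpha)r})\le C\alpha r^d+o(r^d).
\end{gathered}
\end{equation}

\emph{Step 1. The upper bound $\mu\le\kappa\,\II\mres E$.} By \eqref{top_dim} we may assume $d<n$. Let $e$ be a unit vector orthogonal to $V$. We apply Lemma \ref{lem_tech} with $f=\id$, $W=E\cap\cB_r$ and the off-center ball $B=B(2re,4r)$. Since $h\le1/12$, the ball $hB$ lies in $B_{3r}$, at distance at least $r$ from $V$. By \eqref{flat},
\[
\mu(\cB_r)\le\kappa\,\II(E\cap\cB_r)+o(r^d).
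\]
As $\mu(\cB_r)\ge cr^d$, the upper bound follows from \ref{A_diff}.

\emph{Step 2. The lower bound $\II\mres E\le\mu$.} Near the origin, $M$ is a $C^1$ graph over $V$, and $M\cap B_r$ lies above $V\cap B_r$. Definition \ref{defi_energy}(ii) and \eqref{flat0} therefore give
\[
\II(E\cap B_r)\le\II(V\cap B_r)+o(r^d).
\]
We shall prove that, for $\alpha\in\mathopen]0,\frac16]$ small enough, then $r$ small enough, then $i$ large enough,
\begin{equation}\label{goal}
\II(V\cap B_r)\le\mu_i(B_r)+C\alpha r^d+\xi(r)r^d,
\end{equation}
with $C$ independent of $\alpha$. This implies $\II(E\cap B_r)\le\mu(\cB_r)+o(r^d)$. Since $\mu(\cB_r)\ge cr^d$, and $\II(E\cap\partial B_r)=0$ for all but countably many $r$, the lower bound will then follow from \ref{A_diff}.

We use the notation \eqref{data} with $\eta=\alpha r$ and $\rho=3r$, and we consider the compact sets
\[
A_1=\cB_{r+\eta}\setminus B_{r-\eta},\qquad A_2=\{z\in A_1\mid\dist(z,V)\ge\eta\ \text{ or }\ \abs{w(z)}\ge\eta\}.
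\]
The map $w$ vanishes on $\Gamma$, and it vanishes identically for small $r$ if $0\notin\Gamma$. So $\mu(A_2)=o(r^d)$ by \eqref{flat0} and \eqref{flat}. For $r$ small and then $i$ large,
\[
\HH^d(E_i\cap A_1)\le C\alpha r^d,\qquad\HH^d(E_i\cap A_2)\le\alpha^{d+1}r^d.
\]

Let $\pi$ be the orthogonal projection onto $V$ and let $\Sigma=V\cap\partial B_r$. For $y\in V\cap B_\eta$ and $z\in A_1$ with $\pi(z)\ne y$, put
\[
P(z)=r\,\frac{\pi(z)-y}{\abs{\pi(z)-y}}\in\Sigma,\qquad\ell(z)=\frac{2r}{\abs{\pi(z)-y}}\ge1.
\]
The map $P$ is $\ell(z)$-Lipschitz near $z$. For $z\in A_1\setminus A_2$, the number $\abs{\pi(z)-y}$ is within $3\eta$ of $r$. There, $P$ is well defined, $\ell\le4$ and $\abs{P-\id}+\abs w\le6\eta$.

We choose $y$ so as to control $P$ on $E_i\cap A_2$. The set $\pi(E_i\cap A_2)$ fills a fraction at most $C\alpha\le\frac12$ of the disk $V\cap B_\eta$. For each $z$, the mean of $\ell(z)^{d-1}$ as $y$ runs over this disk is at most $C\alpha^{1-d}$. Hence there is $y\notin\pi(E_i\cap A_2)$ for which
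\[
\int_{E_i\cap A_2}\ell^{d-1}\,\mathrm d\HH^d\le C\alpha^2r^d.
\]
On $E_i\cap A_2$ we have $\abs{P-\id}+\abs w\le Cr=C\eta/\alpha$. Altogether,
\begin{equation}\label{cost}
\int_{E_i\cap A_1}\Bigl(1+\frac{\abs{P-\id}+\abs w}{\eta}\Bigr)\ell^{d-1}\,\mathrm d\HH^d\le C\alpha r^d.
\end{equation}

Extend $P$ from the compact set $E_i\cap A_1$ to a Lipschitz map $\cB_{r+\eta}\to\cB_r$, and define
\[
g=T[P,\chi_0,0]=\id+\chi_0\,(P-\id),\qquad\chi_0(z)=\min\{1,\eta^{-1}(\abs z-r+\eta)_+\}.
\]
Then $g=\id$ on $B_{r-\eta}$, $g=P$ on $A$, and $g$ takes its values in $\cB_r$. By Lemma \ref{lem_interp} and \eqref{cost}, the compact set $S=g(E_i\cap\cB_r)$ satisfies
\[
\II(S)\le\mu_i(B_r)+C\alpha r^d.
\]
In view of Definition \ref{defi_energy}(iii), inequality \eqref{goal} holds as soon as $S$ spans $\Sigma$.

Suppose that it does not, and let $\psi\colon\cB_r\to\cB_r$ be a Lipschitz map with $\psi=\id$ on $\Sigma$ and $\psi(S)\subset\Sigma$. The map $\Phi=\psi\circ g$ satisfies $\abs{\Phi-\id}\le3r$. It sends $E_i\cap B_r$ into the $\HH^d$ null set $\Sigma$, and it equals $P$ on $E_i\cap A$. Lemmas \ref{lem_comp} and \ref{lem_interp}, together with \eqref{cost}, give
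\[
\mu_i(B_r)\le C\alpha r^d+2\varepsilon_i.
\]
But $\liminf_i\mu_i(B_r)\ge\mu(B_r)\ge cr^d$, so this is impossible when $\alpha$ is small and $i$ is large. This proves \eqref{goal}.

\emph{Step 3. Quasiminimality.} Let $f$ be a sliding deformation of $E$ in a ball $B$ of scale $\le s$. By Step 2, Lemma \ref{lem_tech} with $W=W_f$, and Step 1,
\[
\II(W_f)\le\mu(W_f)\le\kappa\,\II(f(W_f))+\kappa h\,\II(E\cap hB).
\]
Since $hB\subset\kappa hB$, the set $E$ is $(\kappa,\kappa h,s)$-quasiminimal.
\end{proof}

\section{Application}
\subsection{Direct Method}
The direct method of \cite[Corollary 4.1]{La} now extends, by the same deduction, to every Lipschitz neighborhood retract.
\begin{cor}
Let $\Gamma$ be a Lipschitz neighborhood retract in $X$ and $\II$ an admissible energy. Let $\mathcal C$ be a class of closed subsets of $X$ with $m_0=\inf_{\mathcal C}\II<\infty$. Suppose that $\II(f(F))\ge m_0$ for every $F\in\mathcal C$ and every sliding deformation $f$ of $F$ in $X$. Then every minimizing sequence $(E_i)$ in $\mathcal C$ has a subsequence along which $\II\mres E_i\rightharpoonup\II\mres E$, where $E$ is minimal, $E=\spt(\HH^d\mres E)$ and $\II(E)\le m_0$.
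\end{cor}
\begin{proof}
The masses are eventually bounded, so a subsequence of $(\II\mres E_i)$ converges weakly. Put $\varepsilon_i=\II(E_i)-m_0$. A global sliding deformation $f$ restricts to a sliding deformation of $E_i$ in $X$, whence
\[
\II(E_i)\le\II(f(E_i))+\varepsilon_i\le\II(E_i\setminus W_f)+\II(f(E_i\cap W_f))+\varepsilon_i.
\]
This is \eqref{hyp} with $\kappa=1$ and $h=0$, so Theorem \ref{thm_limit} applies with $s=\infty$. It gives $\mu=\II\mres E$, and $\mu(X)\le\liminf_i\II(E_i)=m_0$.
\end{proof}

\begin{appendices}
\section{Classical Results}\label{app_classical}
The statements on measures below are local, so they hold in $X$ as well as in $\R^n$.
\begin{enumerate}[label=(A\arabic*)]
\item\label{A_ext} \emph{Extensions.} A Lipschitz map from a subset of a Euclidean space to $\R^n$ extends to the whole space with the same constant \cite[2.10.43]{Federer}. If its values lie in a closed ball, truncation keeps the extension in that ball. A continuous map on a compact set is a uniform limit of Lipschitz maps.
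\item \emph{Weak convergence.} If $\mu_i\rightharpoonup\mu$, then $\mu(U)\le\liminf_i\mu_i(U)$ for open sets $U$. If $K$ is compact and $\phi\ge0$ is continuous on $K$, then $\limsup_i\int_K\phi\,\mathrm d\mu_i\le\int_K\phi\,\mathrm d\mu$.
\item\label{A_density} \emph{Densities.} Let $F$ be a Borel set. If $\nu$ is a Radon measure and $\limsup_{r\to0}r^{-d}\nu(B(x,r))\ge t>0$ on $F$, then $\HH^d(F)\le Ct^{-1}\nu(F)$. If $F$ is $\HH^d$ locally finite, then $\HH^d(F\cap B(x,r))=o(r^d)$ for $\HH^d$-a.e.\ $x\notin F$ \cite[Theorems 6.9 and 6.2]{Mattila}.
\item\label{A_diff} \emph{Differentiation.} Let $\nu$ and $\nu'$ be Radon measures. The ratio $\nu(\cB(x,r))/\nu'(\cB(x,r))$ has a finite limit as $r\to0$ for $\nu'$-a.e.\ $x$. If its lower limit is at most $t$ for $\nu$-a.e.\ $x$, then $\nu\le t\nu'$ \cite[Theorem 2.12 and Lemma 2.13]{Mattila}.
\item\label{A_rect} \emph{Rectifiable sets.} Up to an $\HH^d$ null set, an $\HH^d$ rectifiable set is covered by countably many $d$-dimensional $C^1$ submanifolds \cite[3.2.29]{Federer}, hence by countably many $1$-Lipschitz graphs over $d$-planes.
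\end{enumerate}

\section{Global Sliding Deformations}\label{app_global}
Given $\eta>0$ and a map $g\colon\R^n\to\R^n$, we write
\[
\widehat g=g+[v\circ g]_\omega,\qquad\omega=L\min\{\abs{g-\id},(\eta-\dist(\cdot,\Gamma))_+\}.
\]
We have $\abs{\widehat g-g}\le L\eta$, and $\widehat g$ fixes every point fixed by $g$. Moreover,
\begin{equation}\label{repair}
x\in\Gamma,\quad g(x)\in O,\quad\dist(g(x),\Gamma)\le\eta\quad\Longrightarrow\quad\widehat g(x)\in\Gamma.
\end{equation}
Indeed, in this case $\abs{v(g(x))}\le L\,\dist(g(x),\Gamma)\le\omega(x)$, so the truncation has no effect and \eqref{defv} applies.

\begin{lem}\label{lem_global}
Let $B'\subset\subset B\subset\subset X$ be balls, let $E$ be closed in $X$, and let $f$ be a sliding deformation of $E$ in $B'$. The following holds for all small enough $\eta>0$. If $g\colon\R^n\to\R^n$ is Lipschitz, $g=\id$ outside $B'$ and $\abs{g-f}\le\eta/2$ on $E$, then $\widehat g$ coincides in a neighborhood of $E$ with a global sliding deformation in $B$.
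\end{lem}
\begin{proof}
We take $\eta$ so small that $(L+1)\eta<\dist(B',B^c)$ and that $O$ contains every point of $\cB$ at distance at most $\eta$ from $\Gamma$.

Let $F$ be a homotopy associated with $f$. By \ref{A_ext} and multiplication by a cutoff function, there is a Lipschitz map $p\colon I\times\R^n\to\R^n$ such that $p_t=0$ outside $B'$ and $\abs{\id+p_t-F_t}\le\eta/8$ on $E$. Set
\[
H_t=\id+p_t-(1-t)p_0+t(g-\id-p_1).
\]
This is a Lipschitz homotopy from $\id$ to $g$. It is the identity outside $B'$, and $\abs{H_t-F_t}\le3\eta/4$ on $E$.

Let $D$ be the set of points $x\in\overline{B'}$ such that, for some $t\in I$,
\[
\dist(H_t(x),B')\ge\eta,\qquad\text{or}\qquad x\in\Gamma\ \text{ and }\ \dist(H_t(x),\Gamma)\ge\eta.
\]
It is compact. It misses $E$, because $F_t(E\cap\overline{B'})\subset\overline{B'}$ and $F_t(E\cap\Gamma)\subset\Gamma$. Choose a Lipschitz function $\beta\colon\R^n\to[0,1]$ which vanishes on $D$ and equals $1$ near $E$, and put
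\[
G_t(x)=H_{t\beta(x)}(x).
\]
For every $x\in\overline{B'}$, the point $G_t(x)$ is within $\eta$ of $B'$, and it is within $\eta$ of $\Gamma$ if $x\in\Gamma$. The homotopy $(t,x)\mapsto\widehat{G_t}(x)$ is continuous, starts at the identity and fixes the complement of $B'$. It preserves $B$ by the choice of $\eta$, and it preserves $\Gamma$ by \eqref{repair}. Its final map is Lipschitz and equals $\widehat g$ wherever $\beta=1$.
\end{proof}
\end{appendices}

\begin{thebibliography}{99}
\bibitem{Almgren} F.~J.~Almgren, \emph{Existence and regularity almost everywhere of solutions to elliptic variational problems with constraints}, Mem. Amer. Math. Soc. 4 (1976), no.~165.
\bibitem{Bate} D.~Bate, \emph{Purely unrectifiable metric spaces and perturbations of Lipschitz functions}, arXiv:1712.07139.
\bibitem{Limits} G.~David, \emph{Limits of Almgren quasiminimal sets}, Contemp. Math. 320 (2003), 119--145.
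\bibitem{Sliding} G.~David, \emph{Local regularity properties of almost- and quasiminimal sets with a sliding boundary condition}, Ast\'erisque 411 (2019); arXiv:1401.1179.
\bibitem{DL} G.~David and C.~Labourie, \emph{An existence theorem for sliding minimal sets}, arXiv:2510.01905.
\bibitem{DS} G.~David and S.~Semmes, \emph{Uniform rectifiability and quasiminimizing sets of arbitrary codimension}, Mem. Amer. Math. Soc. 144 (2000), no.~687.
\bibitem{DLD} G.~C.~David and E.~Le Donne, \emph{A note on topological dimension, Hausdorff measure, and rectifiability}, arXiv:1807.02664.
\bibitem{DGM} C.~De Lellis, F.~Ghiraldin and F.~Maggi, \emph{A direct approach to Plateau's problem}, J. Eur. Math. Soc. 19 (2017); arXiv:1408.4047.
\bibitem{DG} C.~De Lellis and F.~Glaudo, \emph{Boundary Plateau laws I}, arXiv:2610.37559.
\bibitem{DDG1} G.~De Philippis, A.~De Rosa and F.~Ghiraldin, \emph{A direct approach to Plateau's problem in any codimension}, Adv. Math. 288 (2016), 59--80.
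\bibitem{DDG2} G.~De Philippis, A.~De Rosa and F.~Ghiraldin, \emph{Existence results for minimizers of parametric elliptic functionals}, arXiv:1704.07801.
\bibitem{FangReifenberg} Y.~Fang, \emph{Existence of minimizers for the Reifenberg Plateau problem}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 16 (2016); arXiv:1310.4690.
\bibitem{FangConvergence} Y.~Fang, \emph{A note on the convergence of almost minimal sets}, arXiv:1705.04556.
\bibitem{FK} Y.~Fang and S.~Kolasi\'nski, \emph{Existence of solutions to a general geometric elliptic variational problem}, arXiv:1704.06576.
\bibitem{Federer} H.~Federer, \emph{Geometric Measure Theory}, Springer, 1969.
\bibitem{FF} H.~Federer and W.~H.~Fleming, \emph{Normal and integral currents}, Ann. of Math. (2) 72 (1960), 458--520.
\bibitem{La} C.~Labourie, \emph{Weak limits of quasiminimizing sequences}, arXiv:2002.08876.
\bibitem{Mattila} P.~Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.
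\end{thebibliography}

\end{document}
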